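\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{examples}{Examples}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\re}{\operatorname{Re}}
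\newcommand{\quot}{/\!\!/}

\title{A Milnor formula for functions invariant under a reductive group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $f$ be a function germ which is invariant under a linear action of a reductive group and has an isolated critical point on the quotient. We show that all Betti numbers of its Milnor fibre are computed by a Koszul complex of equivariant forms with coefficients in the ring of functions on the nilpotent cone. This gives algebraic formulae for the numbers of critical orbits of each type in a generic invariant deformation of $f$.
\end{abstract}

\section*{Introduction}

Let $f:(\CC^n,0)\to(\CC,0)$ be a holomorphic germ with an isolated critical point, let $J_f$ be its Jacobian ideal and let $F_f$ be its Milnor fibre. By the theorems of J.~Milnor and V.~Palamodov \cite{Mi,Pa}, three numbers coincide: the rank of $\widetilde H^{n-1}(F_f)$, the number of critical points of a Morse approximation of $f$, and the dimension of $\calO_{\CC^n,0}/J_f$. The equality of the first and the third can be written as
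\begin{equation}\label{Milnor}
\dim\widetilde H^{i-1}(F_f)=\dim H^i(\Omega^\bullet_{\CC^n,0},\,df\wedge)\qquad\text{for all } i.
\end{equation}
(All homology and cohomology groups have complex coefficients.) If $f$ is invariant under a finite group, the two spaces in (\ref{Milnor}) are isomorphic representations (C.~T.~C.~Wall \cite{W1}). If the action is also real, they determine the permutation representation on the critical points of an invariant Morse approximation (M.~Roberts \cite{R1}).

Now let a reductive group $G$ act linearly on $V=\CC^n$. The natural condition on an invariant germ $f$ is that its critical point on the quotient $V\quot G$ be isolated. The critical set in $V$ can then be the whole null cone. The Milnor fibre has cohomology in several degrees, and the right hand side of (\ref{Milnor}) is in general infinite.

The problem of finding an algebraic Milnor number in this situation goes back to Wall \cite{W2} and to J.~W.~Bruce and Roberts \cite{BR}. The obvious candidate $\dim(\calO_{V,0}/J_f)^G$ is finite, but it is not conserved under deformations. J.~Montaldi and D.~van~Straten \cite{MvS} solved the problem for $G=\CC^*$. They defined a multiplicity by means of invariant differential forms and related it to the cohomology of the Milnor fibre on the quotient. Their proofs rest on an explicit computation of local cohomology. For non-abelian groups invariant forms do not suffice (Example~\ref{ExSL} below), and we know of no formula in the literature which is valid for a general reductive group.

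Here we give such a formula for every representation of every reductive group. Let $G^0$ be the identity component of $G$ and let $\calN$ be the nilpotent cone in its Lie algebra. We prove (Theorem~\ref{ThmMilnor}) that
\begin{equation}\label{Main}
\widetilde H^{i-1}(F_f)\cong H^i\Big(\big(\Omega^\bullet_{V,0}\otimes\CC[\calN]\big)^{G^0},\ df\wedge{}+\iota\Big)\qquad\text{for all } i
\end{equation}
as representations of $G/G^0$. Linear functions on $\calN$ have degree $2$, and $\iota$ is the contraction with the vector fields of the action. For each $i$ the right hand side satisfies the law of conservation of number.

We also count critical orbits. For a real representation, the complex in (\ref{Main}) computes the homology of the critical set of an invariant Morse approximation (Theorem~\ref{ThmReal}). For an arbitrary representation, the complexes of the restrictions of $f$ to fixed subspaces determine the number of Morse points on every stratum of $V\quot G$ (Theorem~\ref{ThmStrata}).

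The proof uses Hodge theory. Global results of a similar kind are the theorem of Barannikov and Kontsevich, as proved by C.~Sabbah \cite{Sab}, and the degeneration theorems for quotient stacks of C.~Teleman \cite{Te} and, in the presence of a function, of D.~Halpern-Leistner and D.~Pomerleano \cite{HP}. The last two concern equivariant theories, whereas (\ref{Main}) is about the ordinary cohomology of a germ. We borrow two ideas. The first is the approximation of a quotient map by projective maps, as in \cite{MR,Ki}. The second is the use of the Cohen--Macaulay property of Hodge modules to control Koszul complexes of 1-forms, as in \cite{PS}.

\section{A complex of equivariant forms}

Let $G$ be a complex reductive group with Lie algebra $\frg$ and maximal compact subgroup $K$, and let $\Gamma=G/G^0$. Let $V$ be a representation of $G$ of dimension $n$. Choose homogeneous generators $p_1,\dots,p_m$ of positive degree of the algebra $\CC[V]^G$ and put
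$$
\pi=(p_1,\dots,p_m):V\to\CC^m,\qquad X=\pi(V)\cong V\quot G.
$$
The coordinates on $T^*\CC^m$ are $y_1,\dots,y_m,\xi_1,\dots,\xi_m$. Modules over $\CC[V]^G$ are regarded as $\CC[y]$-modules by means of $\pi$.

A holomorphic germ at $0\in V$ is called invariant if it is $K$-invariant. Such germs are of the form $f=h\circ\pi$ with $h\in\calO_{\CC^m,0}$. More generally, the sheaf on $\CC^m$ of holomorphic covariants of a given type is the analytic sheaf associated with the module of polynomial covariants, and its stalk at $0$ consists of the germs of covariants at $0\in V$ (see \cite{L3,R2}). We assume that $f(0)=0$.

The germ $f$ is called {\em $G$-finite} if, for a small ball $D$ centred at $0\in\CC^m$, it has no critical points in $\pi^{-1}(D\setminus\{0\})$. Equivalently, $\dim(\calO_{V,0}/J_f)^G<\infty$. For instance, by Bertini's theorem, a general homogeneous invariant whose degree is divisible by all the numbers $\deg p_j$ is $G$-finite.

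The ring $\CC[\calN]=\bigoplus_b A_b$ is the quotient of $\CC[\frg]$ by the ideal generated by the $G^0$-invariants of positive degree \cite{Ko}. In particular
\begin{equation}\label{NoInv}
A_b^{G^0}=0\qquad\text{for } b>0.
\end{equation}
Let $\Omega^a_V$ be the module of polynomial $a$-forms on $V$. Put
$$
C^{a,b}=(\Omega_V^a\otimes A_b)^{G^0},\qquad C^i=\bigoplus_{a+2b=i}C^{a,b}.
$$
These are finitely generated $\CC[y]$-modules with an action of $\Gamma$. An element $\omega\in C^{a,b}$ is an equivariant polynomial map $\calN\to\Omega^a_V$. As in the Cartan model of equivariant cohomology, there are two operators
$$
(d\omega)(\eta)=d(\omega(\eta)),\qquad(\iota\omega)(\eta)=\iota_{\eta_V}\,\omega(\eta),
$$
where $\eta_V$ is the vector field $v\mapsto\eta v$. They have bidegrees $(1,0)$ and $(-1,1)$. By equivariance the form $\omega(\eta)$ is invariant under the flow of $\eta_V$. Therefore $(d+\iota)^2=0$. The operator $\iota$ also anticommutes with the multiplication by $dp_j$.

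For $x\in\CC^m$, $h\in\calO_{\CC^m,x}$ and $f=h\circ\pi$, we define the complex
$$
C_{f,x}=\big(\calO_{\CC^m,x}\otimes_{\CC[y]}C^\bullet,\ df\wedge{}+\iota\big).
$$
Its differential is $\calO_{\CC^m,x}$-linear. The complex in (\ref{Main}) is $C_f:=C_{f,0}$. If $G^0$ is a torus, then $\calN=\{0\}$ and $C_f$ is the Koszul complex of $G^0$-invariant forms.

All the complexes $C_{f,x}$ are obtained from one of them by the substitution $\xi_j=\partial h/\partial y_j$. Namely, let
$$
\calH^i=H^i\Big(C^\bullet[\xi],\ \sum_j\xi_j\,dp_j\wedge{}+\iota\Big).
$$
This is a finitely generated $\CC[y,\xi]$-module. Let
$$
\Lambda=\Big\{(\pi(v),\xi):\ v\in V,\ \sum_j\xi_j\,dp_j(v)=0\Big\}\subset T^*\CC^m.
$$
A germ $h\circ\pi$ is $G$-finite if and only if, near the origin, the graph of $dh$ meets $\Lambda$ at most over $0$.

\begin{proposition}\label{PropSupp}
The set $\Lambda$ is closed and contains the support of $\calH^i$.
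\end{proposition}

\begin{proof}
Let $J\subset\CC[V][\xi]$ be the ideal generated by the derivatives of $\sum\xi_jp_j$ along $V$. The image of its zero set in $(V\quot G)\times\CC^m$ is the zero set of $J^G$. Thus $\Lambda$ is closed. By averaging, $J^G$ is generated by the elements $\sum\xi_j\theta(p_j)$, where $\theta$ is an invariant polynomial vector field. The contraction with $\theta$ acts on $C^\bullet[\xi]$ and anticommutes with $\iota$. Hence it is a homotopy between the multiplication by $\sum\xi_j\theta(p_j)$ and zero.
\end{proof}

\begin{remark}
In Propositions \ref{PropSupp}--\ref{PropLocal} and in Theorem~\ref{ThmCM} we only use that $\CC[V]^G$ is a finite module over $\CC[p_1,\dots,p_m]$. This will be needed in Section~\ref{SecOrbits}.
\end{remark}

\begin{example}\label{ExSL}
Let $G=SL_2$ and $V=(\CC^2)^3$. The three $2\times2$ minors identify $X$ with $\CC^3$, and $\pi$ is a principal bundle over $\CC^3\setminus\{0\}$. Let $h$ have an isolated critical point at $0$ with Milnor number $\mu\ge1$. The module of invariant vector fields on $V$ is generated by $\mathfrak{gl}_3$, which induces all linear vector fields on $\CC^3$. Therefore
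$$
(\Omega^6_{V,0}/df\wedge\Omega^5_{V,0})^G\cong(\calO_{V,0}/J_f)^G=\calO_{\CC^3,0}/\mathfrak mJ_h,
$$
where $\mathfrak m$ is the maximal ideal. This space has dimension $\mu+3$. If a generic linear function is added to $h$, the origin and the $\mu$ new critical points contribute $1$ each. Thus the total dimension drops to $\mu+1$.
\end{example}

\begin{example}\label{ExSO}
Let $G=SO_3$, $V=\frg=\CC^3$, $\eta_V=\eta\times v$. Put $q=\langle v,v\rangle$, $z=\langle\eta,v\rangle$ and $f=q^l/2l$. Let $\sigma$ be the volume form and let $\tau=\langle v,dv\rangle$, so that $df=q^{l-1}\tau$. The $\CC[q]$-modules $C^0,\dots,C^3$ are free with the bases
$$
\{1\},\qquad\{\tau\},\qquad\{z,\ \iota_v\sigma\},\qquad\{z\tau,\ \langle\eta,dv\rangle,\ \langle\eta\times v,dv\rangle,\ \sigma\}.
$$
The cocycles of degree $3$ are generated by $z\tau$ and $\gamma=\langle\eta,dv\rangle+q^{l-1}\sigma$. The differential sends $1$, $\tau$, $z$, $\iota_v\sigma$ to $q^{l-1}\tau$, $0$, $q^{l-1}z\tau$, $q\gamma-z\tau$ respectively. Hence
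$$
H^1(C_f)\cong\CC[q]/(q^{l-1}),\qquad H^2(C_f)=0,\qquad H^3(C_f)\cong\CC[q]/(q^l).
$$
\end{example}

\section{The Cohen--Macaulay property}

Let $\calD$ be the ring of polynomial differential operators on $\CC^m$, filtered by the order, so that $\gr\calD=\CC[y,\xi]$. Let $(L,\partial)$ be a differential graded module over the polynomial de Rham complex of $\CC^m$, or a sheaf of such modules. Suppose that $L=F^0L$ has a decreasing filtration by subcomplexes of $\CC[y]$-submodules, that $dy_j\wedge F^pL\subset F^{p+1}L$, and that $F^pL$ lies in degrees $\ge p$. Then $\widetilde L=L\otimes_{\CC[y]}\calD$ is a complex of right $\calD$-modules with the differential and the filtration
$$
\omega\otimes Q\mapsto\partial\omega\otimes Q+\sum_j(dy_j\wedge\omega)\otimes\frac{\partial}{\partial y_j}Q,
\qquad F_k\widetilde L=\sum_pF^pL\otimes F_{k+p}\calD.
$$
Complexes of ordinary differential forms will be filtered by the degree. For $L=(C^\bullet,d+\iota)$ we take $F^pC=\bigoplus_{a+b\ge p}C^{a,b}$. Then the differential of $\gr^pC$ is $\iota$, and
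\begin{equation}\label{grC}
H^i(\gr\widetilde C)=\calH^i.
\end{equation}

We use the following consequence of M.~Saito's theory.

\begin{itemize}
\item[(S)] {\em Let $g:P\to\CC^m$ be a projective morphism from a smooth variety, let $\Delta\subset P$ be a simple normal crossing divisor and let $L=\Omega_P^\bullet(\log\Delta)$. Then all the maps $\HH^i(P,F_k\widetilde L)\to\HH^i(P,\widetilde L)$ are injective, and $\gr\HH^i(P,\widetilde L)$ is zero or a Cohen--Macaulay $\CC[y,\xi]$-module of pure dimension $m$.}
\end{itemize}

Indeed, up to shifts, $Rg_*\widetilde L$ is the filtered direct image of the mixed Hodge module $\omega_P(*\Delta)$ \cite[\S3]{MP}. It is strict, and its cohomology modules underlie mixed Hodge modules \cite[Theorem~2.14]{S2}. The graded module of a pure Hodge module is Cohen--Macaulay \cite[Lemme~5.1.13]{S1}. The mixed case follows from the weight filtration.

In order to apply (S), we approximate $\pi$ by a proper map. Assume that $G$ is connected and choose an embedding $G\subset SL(U)$, $U\ne0$. Let $B$ be a Borel subgroup with maximal torus $T$ and unipotent radical $B_u$, and let $\frn$ be the Lie algebra of $B_u$. For $s>\dim U$ put
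$$
\widehat V=V\oplus\Hom(\CC^s,U),\qquad\widehat B=B\times\CC^*,\qquad\widehat T=T\times\CC^*.
$$
The factor $\CC^*$ acts trivially on $V$ and by scalars on $\Hom(\CC^s,U)$.

\begin{proposition}\label{PropGIT}
There is a $\widehat B$-stable open subset $W\subset\widehat V$ with the following properties. Its complement has codimension at least $s-\dim U+1$. The quotient $\calY=[W/\widehat B]$ is a smooth separated Deligne--Mumford stack whose coarse moduli space is projective over $\CC^m$.
\end{proposition}

\begin{proof}
Let $\PP=\PP(\Hom(\CC^s,U))$ and $Z=V\times G/B\times\PP$. We linearize the action of $G$ on $Z$ by $L_\chi\boxtimes\calO(l)$. Here $l>0$, and $\chi$ is a character of $T$ such that the line bundle $L_\chi$ on $G/B$ is ample. Fix a conjugation invariant norm on the one-parameter subgroups $\lambda$ of $G$.

Let $u:\CC^s\to U$ be surjective. Then all the weights of $\lambda$ on $U$ occur in $u$. Their sum is zero and $U$ is faithful. Hence the Hilbert--Mumford weight of $[u]\in\PP$ is at least $\kappa\|\lambda\|$, with a constant $\kappa>0$. The weight of a point of $G/B$ has absolute value at most $\|\chi\|\,\|\lambda\|$. Thus, if $\|\chi\|/l<\kappa$, all the points $(gB,[u])$ are stable in $G/B\times\PP$. Pulling back invariant sections, we see that all the points $(v,gB,[u])$ lie in $Z^{ss}$.

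Only finitely many subgroups of $T$ occur as stabilizers in $T$ of points of $Z$. In each of those which have positive dimension, choose a non-trivial one-parameter subgroup $\lambda$. At a fixed point, $\lambda$ acts on the fibre of the line bundle with a weight of the form $\pm\langle w\chi,\lambda\rangle\pm l\langle\psi,\lambda\rangle$. Here $w$ is in the Weyl group and $\psi$ is a weight of $U$. All these numbers are non-zero if $\chi/l$ avoids a finite set of affine hyperplanes. We choose $\chi$ and $l$ in this way, with $\|\chi\|/l<\kappa$.

Now no semistable point is fixed by a non-trivial torus. The closed orbits in $Z^{ss}$ have reductive stabilizers, so these stabilizers are finite. Consequently all semistable points are stable. The action of $G$ on $Z^{ss}$ is therefore proper, and its geometric quotient is projective over $V\quot G$. Finally, $[Z^{ss}/G]=[W/\widehat B]$ for
$$
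W=\{(v,u):\ u\ne0,\ (v,eB,[u])\in Z^{ss}\}.
$$
The non-surjective maps $u$ form a subset of codimension $s-\dim U+1$.
\end{proof}

From now on $G$ is again an arbitrary reductive group. Let $\calM^i=H^i(\widetilde C)$, with the induced filtration.

\begin{theorem}\label{ThmCM}
One has $\calH^i=\gr\calM^i$, and this module is zero or Cohen--Macaulay of pure dimension $m$. In particular, the $\calD$-module $\calM^i$ is holonomic.
\end{theorem}

\begin{proof}
The complex depends only on $G^0$, and $\CC[V]^{G^0}$ is finite over $\CC[y]$. So we can suppose that $G$ is connected. Put $r=s-\dim U-1$. We compare $C^\bullet$ with a logarithmic de Rham complex in three steps.

\smallskip
1. Let $\calC^{a,b}$ be the vector bundle on $\calY$ defined by the equivariant bundle $\Omega_W^a\otimes\CC[\frn]_b$. Its local sections are $\widehat B$-equivariant polynomial maps from $\frn$ to $a$-forms. The operators $d$ and $\iota$, the degree and the filtration are defined on $\calC$ by the same formulae as on $C$. Pulling forms back to $W$ and restricting functions from $\calN$ to $\frn$, we get a filtered map $C^\bullet\to H^0(\calY,\calC^\bullet)$. We claim that
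\begin{equation}\label{Approx}
H^0(\calY,\calC^{a,b})=C^{a,b},\qquad H^j(\calY,\calC^{a,b})=0\quad\text{for } 0<j\le r.
\end{equation}
The complement of $W$ has codimension at least $r+2$. Hence, in degrees $j\le r$, one can replace $W$ by the affine space $\widehat V$. The $\CC^*$-invariant forms on $\widehat V$ are the forms on $V$. So the groups in question are the rational cohomology groups $H^j(B,\Omega_V^a\otimes\CC[\frn]_b)$. Since $\Omega^a_V$ is a $G$-module,
$$
H^j(B,\Omega_V^a\otimes\CC[\frn])=\big(\Omega_V^a\otimes H^j(G\times_B\frn,\calO)\big)^G.
$$
The group $H^j(G\times_B\frn,\calO)$ is $\CC[\calN]$ for $j=0$ and vanishes for $j>0$ \cite{Ko,He}. This proves (\ref{Approx}).

\smallskip
2. The stack $\calP=[W/B_u]$ is a principal $\widehat T$-bundle over $\calY$. The kernel $\calE^p$ of $\iota$ in $\calC^{p,0}$ is the sheaf of $\widehat T$-invariant $p$-forms on $\calP$. The stabilizers on $W$ are finite, so $\frn\otimes\calO_W$ is a subbundle of the tangent bundle. Therefore the Koszul sequence
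$$
0\to\calE^p\to\calC^{p,0}\xrightarrow{\iota}\calC^{p-1,1}\xrightarrow{\iota}\dots\xrightarrow{\iota}\calC^{0,p}\to0
$$
is exact. Thus the inclusion $(\calE^\bullet,d)\subset(\calC^\bullet,d+\iota)$ is a filtered quasi-isomorphism.

For each of our complexes $L$, the complex $F_k\widetilde L$ has a filtration whose quotients are of the form $\gr^pL\otimes\CC[\xi]_e$, and this filtration is finite in every degree. Hence (\ref{Approx}) gives isomorphisms
\begin{equation}\label{Iso}
H^j(F_k\widetilde C)\cong\HH^j(\calY,F_k\widetilde\calC)\cong\HH^j(\calY,F_k\widetilde\calE)\qquad\text{for } j<r.
\end{equation}
They are compatible with the change of $k$ and with the action of $\calD$.

\smallskip
3. A smooth separated Deligne--Mumford quotient stack over $\CC$ with quasi-projective coarse moduli space admits a finite flat surjective morphism from a smooth quasi-projective scheme \cite{KV}. Let $\varphi:Y\to\calY$ be such a morphism. Then $Y$ is projective over $\CC^m$. Let $\calP_Y\to Y$ be the induced $\widehat T$-bundle and let $\calE_Y^\bullet$ be the complex of sheaves on $Y$ of invariant forms on $\calP_Y$.

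The map $\calP_Y\to\calP$ is finite and flat, with smooth source and target. The sum of a form over its sheets extends regularly across the branch locus; this is the usual trace of forms, constructed in \'etale charts. The trace is $\widehat T$-equivariant, commutes with $d$ and is linear over the forms on $\calP$. Its composition with the pull-back is the multiplication by $\deg\varphi$. Hence $\calE^\bullet$ is a direct summand of $\varphi_*\calE_Y^\bullet=R\varphi_*\calE_Y^\bullet$ as a filtered differential graded module.

Write $\widehat T$ as a product of copies of $\CC^*$ and compactify each of them to $\PP^1$. This embeds $\calP_Y$ in a smooth variety $P$, with a projective map $\rho:P\to Y$, as the complement of a simple normal crossing divisor $\Delta$. One has $\Omega^p_P(\log\Delta)=\rho^*\calE_Y^p$ and $R\rho_*\calO_P=\calO_Y$. So $R\rho_*\Omega^p_P(\log\Delta)=\calE_Y^p$.

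\smallskip
Let $L=\Omega_P^\bullet(\log\Delta)$. By (\ref{Iso}) and Step 3, for $j<r$ the group $H^j(F_k\widetilde C)$ is a direct summand of $\HH^j(P,F_k\widetilde L)$, compatibly with the change of $k$ and with the action of $\calD$. By (S), the maps $H^j(F_k\widetilde C)\to\calM^j$ are injective, and $\gr\calM^j$ is zero or Cohen--Macaulay of pure dimension $m$. Since $s$ is arbitrary, this holds for all $j$. The injectivity and (\ref{grC}) give $\calH^j=\gr\calM^j$.
\end{proof}

\section{The cohomology of the Milnor fibre}

Let $Z^i$ be the $m$-dimensional cycle in $T^*\CC^m$ defined by the module $\calH^i$. By Theorem~\ref{ThmCM} it is the characteristic cycle of $\calM^i$.

Let $x\in\CC^m$ and let $h\in\calO_{\CC^m,x}$ be a germ such that the graph of $dh$ meets $\Lambda$ at most over $x$. Let $f=h\circ\pi$ and let $D_\eps$ be the open ball of radius $\eps$ centred at $x$. Put
$$
T_\eps=\pi^{-1}(D_\eps),\qquad T_\eps^-=\{v\in T_\eps:\ \re f(v)<\re h(x)\}.
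$$

\begin{proposition}\label{PropLocal}
The dimension of $H^i(C_{f,x})$ is the intersection number over $x$ of $Z^i$ with the graph of $dh$. As representations of $\Gamma$,
$$
H^i(C_{f,x})\cong\varinjlim_{\eps\to0}H^i(T_\eps,T_\eps^-).
$$
\end{proposition}

\begin{proof}
The graph of $dh$ is given by the $m$ equations $\xi_j=\partial h/\partial y_j$. By Proposition~\ref{PropSupp} it meets the support of $\calH^i$ in at most one point. By Theorem~\ref{ThmCM}, these equations form a regular sequence on $\calH^i$ at that point. So the higher Tor modules of $\calH^i$ and $\calO_{\CC^m,x}$ over $\CC[y,\xi]$ vanish. The same is true for the terms $C^i[\xi]$, because $\calO_{\CC^m,x}$ is flat over $\CC[y]$. Therefore
$$
H^i(C_{f,x})=\calH^i\otimes_{\CC[y,\xi]}\calO_{\CC^m,x},
$$
and the dimension of this space is the intersection number.

We pass to analytic sheaves on $\CC^m$. The de Rham functor ${\rm DR}=-\otimes^L_{\calD}\calO$ takes the complex of induced modules $\widetilde C$ to $(C^{\rm an},d+\iota)$. We claim that
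\begin{equation}\label{DR}
(C^{\rm an},d+\iota)\simeq R\pi_*\CC_V.
\end{equation}
Let $D\subset\CC^m$ be a ball and let $S=\pi^{-1}(D)$. The sections of $C^{\rm an}$ over $D$ form the complex $(\Omega^\bullet(S)\otimes\CC[\calN])^{G^0}$, with holomorphic forms. The evaluation at $0\in\calN$ maps it to $(\Omega^\bullet(S),d)$, which computes $H^\bullet(S)$ since $S$ is Stein. Filter the first complex by $b$. The graded pieces have the differential $d$. By averaging over $K^0$, their cohomology is $(H^\bullet(S)\otimes A_b)^{K^0}$. A connected group acts trivially on $H^\bullet(S)$. So, by (\ref{NoInv}), this space is $H^\bullet(S)$ for $b=0$ and zero for $b>0$. This proves (\ref{DR}).

For a constructible complex $\mathcal F$ on $\CC^m$, let
$$
\Phi(\mathcal F)=\big(R\Gamma_{\{\re h\,\ge\,\re h(x)\}}\mathcal F\big)_x
$$
be the stalk of its vanishing cycles. We use Kashiwara's index theorem in the following form \cite{Ka,KS}. If $\calM$ is holonomic and the graph of $dh$ meets its characteristic variety at most over $x$, then $\Phi({\rm DR}\,\calM)$ is concentrated in degree $0$, and its dimension is the intersection number of the graph with the characteristic cycle. This applies to all the modules $\calM^i$. Together with (\ref{DR}) it gives
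$$
\varinjlim H^i(T_\eps,T_\eps^-)=H^i\Phi(R\pi_*\CC_V)=H^0\Phi({\rm DR}\,\calM^i),
$$
and shows that this space has the same dimension as $H^i(C_{f,x})$.

The finite group $\Gamma$ acts on $\widetilde C$, and (\ref{DR}) is compatible with its action on cohomology. The argument applies to each isotypic component separately. Hence the two representations are isomorphic.
\end{proof}

Intersection numbers are conserved when the graph is deformed. Applying this to the cycles of the isotypic components of $\calH^i$, we obtain the following statement.

\begin{corollary}\label{CorCons}
Let $f_t$ be an invariant holomorphic deformation of a $G$-finite germ $f=f_0$. Then, for small $t$ and for every $i$,
$$
H^i(C_f)\cong\bigoplus_xH^i(C_{f_t,x})
$$
as representations of $\Gamma$. The sum is over the finitely many points $x\in X$ near $0$ such that $\pi^{-1}(x)$ contains a critical point of $f_t$.
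\end{corollary}

The tubes $T_\eps$ are in general unbounded. It remains to compare them with small balls in $V$. For this we use the gradient flow of the moment map, as in \cite{Ne}.

\begin{theorem}\label{ThmMilnor}
Let $V$ be a representation of a reductive group $G$ and let $f:(V,0)\to(\CC,0)$ be a $G$-finite invariant germ with Milnor fibre $F_f$. Then, for every $i$,
$$
\widetilde H^{i-1}(F_f)\cong H^i(C_f)
$$
as representations of $G/G^0$.
\end{theorem}

\begin{proof}
Take $x=0$. Choose a $K$-invariant Hermitian product on $V$ and a $K$-invariant Euclidean product on $\sqrt{-1}\,\frk$, where $\frk$ is the Lie algebra of $K$. Define $M(v)\in\sqrt{-1}\,\frk$ by $\langle M(v),\eta\rangle=\langle\eta v,v\rangle$. The set $M^{-1}(0)$ is a closed cone, and its points have closed orbits \cite{KN}. So it meets $\pi^{-1}(0)$ only at the origin.

Let $E_\delta\subset V$ be the closed ball of radius $\delta$. By compactness of the sphere and homogeneity of the $p_j$, there is $\eps(\delta)>0$ such that $M(v)\ne0$ whenever $\|v\|\ge\delta$ and $\|\pi(v)\|<\eps(\delta)$. Let $\eps\le\eps(\delta)$.

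The vector field $v\mapsto-M(v)v$ is $K$-invariant and tangent to the $G$-orbits. So its flow preserves $\pi$ and $f$. The derivative of $\|v\|^2$ along it is $-2\|M(v)\|^2$. For $v\in T_\eps\setminus E_\delta$, this derivative is bounded away from zero on the compact set
$$
\{v':\ \pi(v')=\pi(v),\ \delta\le\|v'\|\le\|v\|\}.
$$
Hence the trajectory of $v$ reaches the boundary of $E_\delta$ in finite time and transversally. Stopping it there, we get a $K$-equivariant deformation retraction of the pair $(T_\eps,T_\eps^-)$ onto its intersection with $E_\delta$.

The sets $T_\eps\cap E_\delta$ with $\eps\le\eps(\delta)$ form a basis of neighbourhoods of $0\in V$. Therefore
$$
\varinjlim_\eps H^i(T_\eps,T_\eps^-)=\varinjlim_\delta H^i(E_\delta,E_\delta\cap\{\re f<0\})=\widetilde H^{i-1}(F_f).
$$
Now the statement follows from Proposition~\ref{PropLocal}.
\end{proof}

\begin{corollary}
Let $f$ be $G$-finite and homogeneous of degree $e$. Grade $C^\bullet$ by giving the linear functions on $V$ and their differentials weight $1$ and $\CC[\calN]$ weight $0$. Put $\zeta=\exp(2\pi\sqrt{-1}/e)$. Then the multiplicity of $\zeta^k$ as an eigenvalue of the monodromy $v\mapsto\zeta v$ on $\widetilde H^{i-1}(F_f)$ is the dimension of the part of $H^i(C_f)$ of weight $k$ modulo $e$.
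\end{corollary}

\begin{proof}
Apply Theorem~\ref{ThmMilnor} to the group $G\times\langle\zeta\rangle$.
\end{proof}

\begin{remark}
The isomorphism in Theorem~\ref{ThmMilnor} is an equality of characters; we do not construct a canonical map. For a finite group it is the theorem of \cite{W1}. For a torus of any rank, Corollary~\ref{CorCons} shows that $\dim(\Omega^n_{V,0}/df\wedge\Omega^{n-1}_{V,0})^G$ is conserved, and Theorem~\ref{ThmMilnor} identifies this number with $\dim\widetilde H^{n-1}(F_f)$. The case of rank one is the setting of \cite{MvS}.
\end{remark}

\section{The number of critical orbits}\label{SecOrbits}

Every fibre $\pi^{-1}(x)$, $x\in X$, contains exactly one closed orbit $O_x=Gv$. Its stabilizer $H=G_v$ is reductive. The conjugacy class of $H$ defines a finite stratification of $X$ with smooth irreducible strata $X_\alpha$; we write $H_\alpha$ for the corresponding subgroups. Let $N=N^H\oplus N'$ be an $H$-stable complement to $T_vO_x$ in $V$. By Luna's slice theorem \cite{L1}, over a neighbourhood of $x$ the map $V\to X$ is isomorphic to
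$$
G\times_HN\to N\quot H=N^H\times(N'\quot H),
$$
and the stratum of $x$ corresponds to $N^H$.

The critical set of an invariant function is closed and invariant. So $h\circ\pi$ has a critical point over $x\in X_\alpha$ if and only if $O_x$ is critical, that is, if and only if $x$ is a critical point of $h|_{X_\alpha}$. Thus $\Lambda$ is the union of the conormal bundles of the strata. Let $\Lambda_\alpha$ be their closures.

Let $f=h\circ\pi$ be $G$-finite and let $\widetilde f=(h+\ell)\circ\pi$, where $\ell$ is a small generic linear function on $\CC^m$. Near the origin, the graph of $d(h+\ell)$ meets each $\Lambda_\alpha$ transversally, and it avoids any given algebraic subset of dimension less than $m$. Let $\nu_\alpha(f)$ be the number of critical points of $h+\ell$ on $X_\alpha$ near $0$. This is the number of closed critical orbits of $\widetilde f$ of type $G/H_\alpha$. It equals the intersection number of $\Lambda_\alpha$ with the graph of $dh$ (cf.\ \cite{BR}).

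The representation $V$ is called {\em real} if it carries a non-degenerate invariant quadratic form, or, equivalently, if it is the complexification of a real representation of $K$. In this case $\det V$ is a character of $\Gamma$ of order at most $2$.

\begin{theorem}\label{ThmReal}
Let $V$ be real and let $f$ be $G$-finite. Then the critical set $\Sigma$ of $\widetilde f$ over a neighbourhood of $0\in X$ is a finite union of closed orbits, transversally to which the Hessian is non-degenerate. For every $j$ one has
$$
H_j(\Sigma)\cong H^{n-j}(C_f)\otimes\det V
$$
as representations of $\Gamma$. In particular, the number of critical orbits of $\widetilde f$ is
$$
\sum_\alpha\nu_\alpha(f)=\dim\big(H^n(C_f)\otimes\det V\big)^\Gamma.
$$
\end{theorem}

\begin{proof}
Let $x\in X_\alpha$ be a critical point of $h+\ell$. Choose $v\in O_x$ so that $K\cap H$ is maximal compact in $H$. The representations $V$ and $\frg/\frh$ of $H$ are real, hence so are $N$ and $N'$.

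The Hessian of $\widetilde f$ on $N$ is the orthogonal sum of its restrictions to $N^H$ and to $N'$. The first one is non-degenerate by transversality. The second one depends only on the conormal vector $\xi=d(h+\ell)(x)$, and it does so linearly. Every $H$-invariant quadratic form on $N'$ arises from some conormal vector, since the functions $y_j-y_j(x)$ generate the maximal ideal of $N\quot H$ at $0$. So the conormal vectors which give a degenerate form constitute a constructible set of dimension less than $m$, and the graph avoids it. Thus the critical orbit $O_x$ is non-degenerate. In particular it is isolated in the critical set. Every other orbit over $x$ has $O_x$ in its closure and is therefore not critical.

We compute $H^i(C_{\widetilde f,x})$ by Proposition~\ref{PropLocal}. By the slice theorem, the pair $(T_\eps,T_\eps^-)$ is a fibre bundle over $O_x=G/H$. Its fibre is the analogous pair for the function $\widetilde f|_N$ and the group $H$. By the proof of Theorem~\ref{ThmMilnor}, the limit of the cohomology of the fibre is the vanishing cohomology of a non-degenerate critical point on $N$. This is a line in degree $\dim N$ on which $H$ acts by $\det N$. Hence
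$$
H^{n-j}(C_{\widetilde f,x})\cong H^{\dim O_x-j}(O_x;\det N).
$$
The orbit $O_x$ retracts $K$-equivariantly onto the compact manifold $Kv$ of real dimension $\dim_\CC O_x$. The orientation character of this manifold is $\det(\frg/\frh)=\det N\otimes\det V$. Poincar\'e duality gives $H^{n-j}(C_{\widetilde f,x})\otimes\det V\cong H_j(O_x)$. It remains to apply Corollary~\ref{CorCons}.
\end{proof}

Now let $V$ be arbitrary. Put
$$
V_\alpha=V^{H_\alpha},\qquad G_\alpha=N_G(H_\alpha)/H_\alpha,\qquad n_\alpha=\dim V_\alpha.
$$
The group $G_\alpha$ is reductive, and the map $V_\alpha\quot G_\alpha\to X$ is finite with image $\overline X_\alpha$ \cite{L2}. So our constructions apply to the representation $V_\alpha$ of $G_\alpha$ and to the restrictions of the $p_j$. We denote the resulting objects by $\calH^i_\alpha$ and $C^\alpha_{f,x}$, and we put
$$
\mu_\alpha(f)=\dim H^{n_\alpha}(C^\alpha_{f,0}).
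$$
Let $c_{\alpha\beta}$ be the length of $\calH_\alpha^{n_\alpha}$ at the generic point of $\Lambda_\beta$. These integers are defined algebraically and do not depend on $f$.

\begin{theorem}\label{ThmStrata}
For every $G$-finite germ $f$ one has
$$
\mu_\alpha(f)=\sum_\beta c_{\alpha\beta}\,\nu_\beta(f).
$$
Moreover, $c_{\alpha\beta}=0$ unless $X_\beta\subset\overline X_\alpha$, and $c_{\alpha\alpha}=|G_\alpha/G_\alpha^0|$. Hence the matrix $c=(c_{\alpha\beta})$ is invertible over $\mathbb Q$ and
$$
\nu_\alpha(f)=\sum_\beta(c^{-1})_{\alpha\beta}\,\mu_\beta(f).
$$
\end{theorem}

\begin{proof}
At a point of $V_\alpha$, the differential of a $G$-invariant function is an $H_\alpha$-invariant covector. If it vanishes on $V_\alpha$, it is zero. By Proposition~\ref{PropSupp}, the support of $\calH_\alpha^{n_\alpha}$ is therefore contained in the part of $\Lambda$ lying over $\overline X_\alpha$. By Theorem~\ref{ThmCM} it has pure dimension $m$. So the cycle of this module is $\sum_\beta c_{\alpha\beta}\Lambda_\beta$, and only strata $X_\beta\subset\overline X_\alpha$ occur. The first formula now follows from Proposition~\ref{PropLocal}.

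To find $c_{\alpha\alpha}$, take $x\in X_\alpha$ and a germ $h'$ at $x$ such that the graph of $dh'$ meets $\Lambda_\alpha$ transversally at a general point. Then $h'|_{X_\alpha}$ has a non-degenerate critical point at $x$. A point of $V_\alpha$ lying over $X_\alpha$ has a stabilizer which contains $H_\alpha$ and is conjugate to a subgroup of $H_\alpha$. So this stabilizer equals $H_\alpha$ and the orbit is closed. By the slice theorem, $V_\alpha\to\overline X_\alpha$ is thus a principal $G_\alpha$-bundle over $X_\alpha$. Proposition~\ref{PropLocal} and the K\"unneth formula give
$$
c_{\alpha\alpha}=\dim H^{n_\alpha-\dim X_\alpha}(G_\alpha)=\dim H^{\dim G_\alpha}(G_\alpha)=|G_\alpha/G_\alpha^0|.
$$
The matrix $c$ is triangular with respect to the adjacency of the strata, hence invertible.
\end{proof}

\begin{remark}
The numbers $\nu_\alpha(f)$ also determine the Betti numbers of the Milnor fibre $F_X$ of $h|_X$. Let $L_\alpha$ be the complex link of $X_\alpha$ in $X$, with the convention $\widetilde H^{-1}(\emptyset)=\CC$. The index theorem, applied to the perverse cohomology sheaves of $\CC_X$, gives the known formula (cf.\ \cite{Ti})
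$$
\dim\widetilde H^i(F_X)=\sum_\alpha\nu_\alpha(f)\,\dim\widetilde H^{i-\dim X_\alpha}(L_\alpha).
$$
By Theorem~\ref{ThmStrata}, each Betti number of $F_X$ is thus a linear combination of the algebraic numbers $\mu_\beta(f)$, with coefficients which depend only on the representation.
\end{remark}

\begin{examples}
1. In Example~\ref{ExSL}, the fibre of $f$ in a tube $T_\eps$ is a principal $SL_2$-bundle over a space homotopy equivalent to a bouquet of $\mu$ two-spheres. This bundle is trivial. So the non-zero groups $H^i(C_f)$ are those with $i=3,4,6$, and their dimensions are $\mu$, $1$, $\mu$. After a generic deformation, each of the $\mu$ free critical orbits contributes to the degrees $3$ and $6$, and the origin contributes to the degree $4$. The invariant $6$-forms alone give $\mu+3$ instead of $\mu$.

2. In Example~\ref{ExSO}, the Milnor fibre consists of $l$ affine quadrics, each homotopy equivalent to $S^2$. The set $\Sigma$ consists of the origin and $l-1$ such quadrics. Theorems \ref{ThmMilnor} and \ref{ThmReal} both give $\dim H^1(C_f)=l-1$ and $\dim H^3(C_f)=l$, in agreement with the direct computation.
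\end{examples}

\end{document}
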